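\documentclass[a4paper,11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{openquestion}[theorem]{Open Question}
\newtheorem*{mainresult}{Main Result}
\newtheorem*{assU}{Assumption U}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}\newcommand{\wt}{\widetilde}
\newcommand{\dd}{\,\mathrm d}\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lab}{lab}\DeclareMathOperator{\clip}{clip}
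\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1}\ }

\begin{document}
\title{Non-uniqueness for the repulsive Coulomb flow in $\R^3$\\
with scale-invariant data in weak $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the gradient flow of the repulsive Coulomb energy in three
dimensions, without external force. Bounded solutions are known to be unique.
We prove that uniqueness fails as soon as an arbitrarily weak power singularity
is allowed: for every small $a>0$ there is a discretely self-similar datum
$0\le\rho_0\le|x|^{-a}$, necessarily of infinite mass, with two solutions that
obey the universal bound $\rho\le1/t$. The proof constructs self-similar
solutions with arbitrarily large strain and uses them to produce period
doubling in similarity variables.
\end{abstract}

\noindent Coulomb gradient flow, non-uniqueness, density bounds, discrete
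self-similarity, fixed point index.

\section{Introduction}

Let $K(x)=x/(4\pi|x|^3)$ be the Coulomb field in $\R^3$. A density $\rho\ge0$
of overdamped repelling charges evolves by
\begin{equation}\label{eq}
\partial_t\rho+\dv(\rho v)=0,\qquad v=K*\rho .
\end{equation}
This is the Wasserstein gradient flow of the Coulomb energy. Its planar version
is the vortex model of \cite{CRS96}, analyzed in \cite{LiZ00,AmS08}. Along
trajectories one has $\dot\rho=-\rho^2$, which gives the bound $\rho\le1/t$.
In all dimensions, solutions exist for measure data \cite{SeV14} and bounded
solutions are unique \cite{BLL12,SeV14}. Uniqueness beyond the class of bounded
solutions is the first of the open problems listed by Serfaty and V\'azquez
\cite[Sec.\,1]{SeV14}. The recent stability theory in \cite{JQWZ26} still needs
a bounded density, and we know of no counterexample in the literature.

Throughout the paper we work with densities bounded by $C|x|^{-a}$, where
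$a\in(0,1)$. This class is invariant under a scaling of \eqref{eq}. The
integral $K*\rho$ may diverge, but relative velocities converge, so we use
\[
v(x)=\K\rho(x):=\int\big(K(x{-}y)+K(y)\big)\rho(y)\dd y .
\]
Changing $v$ by a function of time only translates the solution. We therefore
do not count translates as different solutions.

\begin{definition}\label{def:sol}
A \emph{solution} with datum $\rho_0$ is a weakly continuous distributional
solution of $\partial_t\rho+\dv(\rho\,\K\rho)=0$ on $(0,\infty)\times\R^3$ with
$0\le\rho\le\min\{1/t,C|x|^{-a}\}$ and $\rho(t)\to\rho_0$ in
$L^1_{\rm loc}$ as $t\to0$. Two solutions are \emph{equivalent} if at each time
one is a translate of the other.
\end{definition}

\begin{mainresult}
For every sufficiently small $a>0$ there is a datum $\rho_0$ with two
inequivalent solutions. It is continuous on $\R^3\setminus\{0\}$, it satisfies
$0\le\rho_0\le|x|^{-a}$, and $\rho_0(\mu x)=\mu^{-a}\rho_0(x)$ for some
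$\mu>1$.
\end{mainresult}

The datum lies in $L^{3/a,\infty}(\R^3)$. Hence no condition
$\rho_0\in L^{p,\infty}$ or $\rho_0\in L^p_{\rm loc}$ with a large finite $p$
can replace boundedness. The failure comes from the singularity at the origin:
without it solutions are unique, see Proposition \ref{pr:bounded}.

The result has two limitations. The proof is by contradiction, so it does not
exhibit the datum. Moreover, scale invariance forces infinite mass, whereas
\cite{SeV14} works with finite mass. We use the exact scaling symmetry in an
essential way and do not answer the following question.

\begin{openquestion}
Does uniqueness fail in $\R^3$ for some datum of finite mass?
\end{openquestion}

The idea of obtaining non-uniqueness from the dynamics in similarity variables
is due to Jia and \v Sver\'ak \cite{JiS15}. It was carried out with a force in
\cite{Vis18,ABC22}, and for the Keller--Segel system in \cite{LuP26}. These
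works rest on an unstable eigenvalue, while we never linearize. The transfer of
information from small to large scales goes back to Lorenz \cite{Lor69}; see
\cite{HQSZ26,VP26} for recent cascade constructions in other equations. We also
use two devices from the theory of the Euler equations: the splitting of the
velocity into a linear strain and a remainder \cite{KiS14,Elg21}, and the
successive addition of layers at separated scales \cite{CoM23}.

The paper has six sections. Section \ref{se:versus} compares bounded and
unbounded data and explains the mechanism. Section \ref{se:prelim} introduces
similarity variables and a class of solutions that we call saddles. In Section
\ref{se:strain} we construct saddles with arbitrarily large strain, and in
Section \ref{se:packets} we make the strain oscillate. Section
\ref{se:doubling} contains the period doubling and the proof of the Main
Result. The one explicit computation is in the appendix.

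\section{Bounded versus unbounded data}\label{se:versus}

Slow decay alone does not destroy uniqueness. This follows from Yudovich's
argument \cite{Yud63}. We write $\langle x\rangle=1+|x|$.

\begin{proposition}\label{pr:bounded}
Two solutions with the same datum and with $\rho^i\le C\langle x\rangle^{-a}$
coincide.
\end{proposition}
\begin{proof}
The velocities are uniformly log-Lipschitz and are
$O(\langle x\rangle^{1-a})$. So $\rho^i$ is the push-forward of $\rho_0$ by the
flow $Z^i$. Put $d=\sup_y|Z^1(y)-Z^2(y)|/\langle y\rangle^{1-a/2}$, and write
$(\K\rho^1-\K\rho^2)(x)$ as an integral against $\rho_0(y)\dd y$. For
$|y|\ge4\langle x\rangle$ the $y$-gradient of the kernel is $O(|x|/|y|^4)$. On
the remaining region, split each of the two terms of the kernel at a distance
from its singularity comparable to the displacement. For small $d$ this bounds
the integral by $Cd(1+|\log d|)\langle x\rangle^{1-a/2}$. Hence
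$d(t)\le C\int_0^td(1+|\log d|)$, and $d=0$ by Osgood's lemma.
\end{proof}

The rest of this section is heuristic and is not used later. Suppose that a
strong strain makes two striped blocks of charge very thin. Then each stripe of
the outer block feels only the charge that lies in its own slice. Whether the
stripes of the two blocks are aligned decides whether the outer block is
shifted. If the strain is now reversed, this shift decides the alignment with a
third, larger block. In this way one bit travels from scale zero to scale one.

The difficulty is that the solution has to generate the strain itself, in spite
of the bound $\rho\le1/t$. Lemma \ref{le:balance} shows that the square of the
strain changes from scale to scale by a functional $-\mathcal F$ of the angular
distribution of charge. This functional vanishes on a half-space. The key fact
is that it is negative on the cone $\{x_3<\eps\sqrt{|x_1x_2|}\}$, and that this
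cone is invariant under the strain $\diag(1,-1,0)$. Such a cone therefore
amplifies the strain that carries it.

\section{Similarity variables and saddles}\label{se:prelim}

\subsection{Notation and preliminaries}

From now on all densities are even in $X_1$ and in $X_2$, and all vector fields
have the corresponding symmetry. We put $\Pi=\{X_1=0\}$ and
$\mathcal C_\varrho=\{|(X_1,X_2)|<\varrho|X_3|\}$, and we identify diagonal
matrices with vectors. For $0\le\theta\le1$ let
\[
\Phi_r(\theta)=\int\frac{\theta(Y)\dd Y}{|Y|^2(r+|Y|)} .
\]
From $|K|*\theta\le C\|\theta\|_{L^1}^{1/3}$ and a splitting at $|Y|=2|X|$ we
get
\begin{equation}\label{e:iso}
|\K\theta(X)|\le C|X|\big(\Phi_{|X|}+\Phi_{|X|}^{1/3}\big).
\end{equation}
For $k=1,2$, pairing $Y$ with its mirror image bounds the kernel of
$(\K\theta)_k$ by
\begin{equation}\label{e:ker}
C\min\{|X{-}Y|^{-2},\,|X_k|\,|X{-}Y|^{-3}\}.
\end{equation}
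Hence, for $\kappa\in(0,1)$,
\begin{equation}\label{e:mult}
|(\K\theta)_k(X)|\le C|X_k|\Big(\|\theta\|_{L^\infty(B(X,\kappa|X|))}
\log\frac{e|X|}{|X_k|}+\kappa^{-3}\Phi_{|X|}\Big).
\end{equation}
Integration over planes and over lines gives, respectively,
\begin{align}
|K_k*\theta|&\le l\,\|\theta\|_\infty
&&\text{if }\supp\theta\subset\{|Y_k|\le l\},\label{e:slab}\\
|K|*\theta&\le C\xi\log(2+l/\xi)\|\theta\|_\infty
&&\text{if }\supp\theta\subset\{|Y_1|\le\xi,\ |Y_k|\le l\},\ k\ne1.
\label{e:bar}
\end{align}

\subsection{Orbits and labels}

Let $\beta=1/a\ge20$, $\tau=\log t$, $X=x/t^\beta$, and $\theta=t\rho$. The
equation becomes
\begin{equation}\label{e:sim}
\partial_\tau\theta+(U-\beta X)\cdot\nabla\theta=\theta(1-\theta)
\end{equation}
with $U=\K\theta$. A \emph{$T$-datum} is a nonzero function $\rho_0\ge0$ that
is continuous on $\R^3\setminus\{0\}$ and satisfies
$\rho_0(e^{\beta T}x)=e^{-T}\rho_0(x)$.

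We use continuous vector fields of period $T$ or $2T$ in $\tau$, with the norm
$\|U\|=\sup|U|/\langle X\rangle^{1-a/2}$. Let $\V$ be the closed convex set of
those of the form $\K\theta+c(\tau)e_3$, where $|c|\le1$, $0\le\theta\le1$, and
$\theta\le R|X|^{-a}$ for $|X|\ge L$. Given a datum, we take
$R\ge2\sup|x|^a\rho_0$ and then $L$ large. A \emph{field} is a sum of two
elements of $\V$. It is log-Lipschitz and satisfies $0\le\dv U\le2$.

An \emph{orbit} of $U$ solves $\dot X=U-\beta X$. Its \emph{label} is its
initial position in the original variables,
$\lab=\lim_{\tau\to-\infty}e^{\beta\tau}X(\tau)$. In those variables the speed
is at most $5Lt^{\beta-1}+C(\beta,R)|x|^{1-a}$. So the label exists and depends
continuously on $(U,\tau,X)$, and for large $L$
\begin{equation}\label{e:label}
|e^{-\beta\tau}\lab-X|\le|X|/2\qquad\text{if }|X|\ge L .
\end{equation}
Away from $x=0$ the original velocity is log-Lipschitz up to $t=0$. Thus each
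nonzero label belongs to exactly one orbit. Orbits with label $0$ stay in
$B_L$. They fill a null set, because the backward flow expands volume. We
define
\[
\theta[\rho_0,U]=\frac{e^\tau\rho_0(\lab)}{1+e^\tau\rho_0(\lab)},\qquad
\mathcal T(U)=\K\theta[\rho_0,U].
\]
This density solves \eqref{e:sim}, and $\mathcal T(U)\in\V$ by \eqref{e:label}.
The map $\mathcal T$ is continuous by dominated convergence. It is compact,
because \eqref{e:sim} bounds $\partial_\tau\theta$ in
$W^{-1,\infty}_{\rm loc}$. Each of its fixed points gives a solution with datum
$\rho_0$.

\subsection{Saddles}

A \emph{$\delta$-orbit} of $V$ is a curve with
$|\dot X-V+\beta X|\le\delta\langle X\rangle^{1-a/2}$. A point $(\tau_0,X_0)$
is \emph{repelled} if there is $\delta>0$ such that every $\delta$-orbit with
$|X(\tau_0)-X_0|\le\delta$ satisfies $|X_1|\ge\delta$ for all $\tau\ge\tau_0$.
By Osgood's lemma this is an open condition and a property of the whole orbit.
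On a compact set of repelled points, $\delta$ can be chosen uniformly.

Let $\mathcal H$ be the set of continuous, $T$-periodic, trace-free diagonal
matrices $A(\tau)$ whose mean $m$ satisfies $m_1>10\beta$ and
$m_2,m_3<\beta/2$. We use the uniform norm and write $S(\tau)=\int_0^\tau A$.

\begin{definition}
A \emph{saddle} is a $T$-datum $\rho_0$ together with a $T$-periodic fixed
point $\bar V$ of $\mathcal T$ such that:
\begin{itemize}
\item[(S1)] $\supp\rho_0\cap\Pi=\{0\}$. All orbits with a nonzero label in
$\supp\rho_0$ are repelled, and so are all points $X\notin\Pi$ near $0$.
\item[(S2)] All orbits in $\Pi\setminus\{0\}$ have a nonzero label.
\item[(S3)] The \emph{strain} $A=\nabla\bar V(\cdot,0)$ belongs to
$\mathcal H$.
\end{itemize}
\end{definition}

The nonzero labels in $\supp\rho_0$ form a compact set modulo scaling. So (S1)
provides $\varrho_0>0$ with
\begin{equation}\label{e:vacuum}
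\theta[\rho_0,U]=0\ \text{ on }\ \mathcal O:=B_{\varrho_0}\cup
\mathcal C_{\varrho_0}\quad\text{for all fields $U$ close to }\bar V.
\end{equation}
In particular $\bar V$ is harmonic near $0$, and (S3) is meaningful.

\section{Saddles with large strain}\label{se:strain}

The objective of this section is the following result. The point is that
$\lambda$ is unbounded while $\beta$ is fixed.

\begin{proposition}\label{pr:engine}
For every sufficiently large $\beta$ there are stationary saddles, with
homogeneous data, whose strain
$\diag(\lambda-\frac\nu2,-\lambda-\frac\nu2,\nu)$ has $|\nu|<\beta/2$ and
$\lambda$ arbitrarily large.
\end{proposition}

\subsection{The balance of strain}

Let $\theta$ be independent of $\tau$, with
$0\le\theta\le\min\{1,C|X|^{-a/2}\}$. For $\sigma=-\log|X|$ we set
\[
\Theta_\sigma(\omega)=\theta(e^{-\sigma}\omega),\quad
\varphi(\sigma)=\int_{\mathbb S^2}\Theta_\sigma,\quad
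A(\sigma)=\frac1{4\pi}\int_{-\infty}^\sigma\!\int_{\mathbb S^2}
\Theta_{\sigma'}\,(I-3\omega\otimes\omega),
\]
and $\bar\varphi(\sigma)=\int_{\sigma-1}^\sigma\varphi$. We write
$A=\diag(\lambda-\frac\nu2,-\lambda-\frac\nu2,\nu)$, so that
\begin{equation}\label{e:deriv}
\lambda'=\frac3{8\pi}\int\Theta_\sigma(\omega_2^2-\omega_1^2),\qquad
\nu'=\frac1{4\pi}\int\Theta_\sigma(1-3\omega_3^2).
\end{equation}
Taylor expansion of the kernel for $|Y|>2|X|$ gives
\[
\K\theta=A(\sigma)X+W,\qquad|W|\le\mathsf w(\sigma)|X|,\qquad
\mathsf w(\sigma):=C\Big(\int e^{-|\sigma-\sigma'|}\varphi(\sigma')
\dd\sigma'\Big)^{1/3}.
\]
With the Legendre polynomials $P_n$ and $t=e^{-|u|}$, define
\begin{align}
k(u,c)&=\frac3{8\pi}\Big(\sum_{n\ge3}nP_n(c)t^{n-2}
-\sum_{n\ge0}(n{+}1)P_n(c)t^{n+3}-ct\Big),\label{e:k}\\
F(\sigma)&=\varphi(\sigma)+\int_\R\iint\Theta_\sigma(\omega)
\Theta_{\sigma+u}(\omega')\,k(u,\omega{\cdot}\omega')
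\dd\omega\dd\omega'\dd u .\nonumber
\end{align}
If $\Theta_\sigma=\Theta$ for all $\sigma$, we denote this number by
$\mathcal F(\Theta)$.

\begin{lemma}\label{le:balance}
If $\theta$ solves \eqref{e:sim} with $U=\K\theta$ in $\{|X|>e^{-\sigma}\}$,
then
\[
2\pi|A(\sigma)|^2+\int_{-\infty}^\sigma F
=\beta\bar\varphi(\sigma)+O\big(1+|A(\sigma)|\big),
\]
with an absolute constant. Moreover, $|F|\le C\varphi$.
\end{lemma}
\begin{proof}
The equation reads $\dv(\theta(U-\beta X))=(1-3\beta)\theta$. Test it with
$\zeta=|X|^{-3}\min\{1,(\sigma+\log|X|)_+\}$. This gives
\[
\int\theta\zeta+\int\theta\,U\cdot\nabla\zeta=\beta\bar\varphi(\sigma).
\]
Up to an error $O(1+|A|)$, we may replace $\zeta$ by $|X|^{-3}$ and integrate
over $|X|>e^{-\sigma}$. The charge in $B_{e^{-\sigma}}$ contributes
$O(e^{-\sigma})$ to $U$, hence $O(1)$ to the integral. We symmetrize the
remaining double integral. Let $t\le1$ be the ratio of the radii $|X|$ and
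$|Y|$, let $c$ be the cosine of the angle between $X$ and $Y$, and let
$D^2=1-2ct+t^2$. The symmetrized kernel is $(|X||Y|)^{-3}$ times
\[
\frac3{8\pi}\Big(\frac{c-t}{tD^3}+\frac{t^3(ct-1)}{D^3}-\frac ct-ct\Big)
=\frac3{8\pi}(3c^2-1)+k(u,c).
\]
Here we expanded $\partial_t(1/D)$ and $\partial_t(t/D)$ using
$1/D=\sum P_nt^n$. The first term on the right integrates to
$2\pi|A(\sigma)|^2$. The kernel $k$ is $O(e^{-|u|})$ for $|u|\ge1$ and is
$O(1/D)$ otherwise, so it is integrable. Removing the restriction
$|Y|>e^{-\sigma}$ from the second term therefore costs $O(1)$.
\end{proof}

Let $\psi$ be the latitude and $\phi$ the longitude on $\mathbb S^2$. The next
lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{le:cone}
There is a continuous quadratic form $\mathcal Q$ on $L^\infty(\mathbb S^1)$
such that, uniformly for bounded $g$,
\[
\mathcal F\big(\mathbf 1_{\{\tan\psi<\eps g(\phi)\}}\big)
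=\eps^2\mathcal Q(g)+o(\eps^2).
\]
For $g_0=|\cos\phi\sin\phi|^{1/2}$ we have $\mathcal Q(g_0)<0$.
\end{lemma}

\subsection{Proof of Proposition \ref{pr:engine}}

We choose parameters $1\gg\delta\gg\eps\gg1/H\gg1/\beta$ in this order, and
any $N\ge\beta$. They are local to this subsection. The symbol $o(1)$ refers to
$\beta\to\infty$ and is uniform in $N$. We use the angular variables
\[
s=\tfrac12\log|X_1/X_2|,\qquad q=X_3/\sqrt{|X_1X_2|},\qquad\text{so that}\quad
\tan\psi=q\,g_0,\quad g_0=(2\cosh2s)^{-1/2}.
\]

\step{Step 1: A truncated fixed point problem.}
Let $0\le\theta\le\min\{1,H|X|^{-a/2}\}$, and let $\clip(x;y,z)$ be the point
of $[y,z]$ nearest to $x$. Put $(\ell,d)=(0,1)$ for $\sigma\le0$ and
$(\ell,d)=(\sqrt\beta/10,\delta)$ for $\sigma\ge1$, with affine interpolation.
Define
\begin{gather*}
\wt\lambda=\clip(\lambda;\ell,\beta^{3/4}+2\sigma_+),\qquad
\wt\nu=\clip(\nu;-\delta\wt\lambda,d\wt\lambda),\\
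\wt W=W\min\big\{1,\beta^{-1/8}(e^{\sigma/(12\beta)}+\wt\lambda)/\mathsf w\big\},
\qquad U=\wt A(\sigma)X+\wt W,\\
h(\sigma)=\cos(\delta\sigma/\sqrt\beta)
-2\clip\big(100\,\nu(\sigma)/(\delta\sqrt\beta);-1,1\big).
\end{gather*}
Along orbits of $U$ we have $\dot s=\wt\lambda$ and
$\dot q=\frac32\wt\nu q$, up to terms coming from $\wt W$.

On the section $\{s=0\}$ put $\varsigma=-\log|X_1|$ and prescribe the density
$(1-1/H)\chi(\varsigma)\,\Upsilon(q)$. The piecewise affine function $\chi$
vanishes outside $[2+\log H,N]$ and equals $1$ on $[3+\log H,N-1]$. The
piecewise affine function $\Upsilon$ vanishes outside $[-H,\eps h(\varsigma)]$
and equals $1$ on $[1-H,\eps h(\varsigma)-1/H]$. This density is supported in
$\{\sigma>1\}$.

In $\{\sigma\ge1\}$ we have $\wt\lambda\ge\sqrt\beta/10$ and
$|\wt W|\le C|X|$. So the cone $\{|X_2|\le|X_1|,\ |X_3|\le2H|X_1|\}$ is
strictly forward invariant there. The cone with $X_1$ and $X_2$ exchanged is
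strictly backward invariant. In $\{\sigma\le1\}$ we have
$\dot\sigma=\beta(1+o(1))$. Hence an orbit meets the support on the section at
most once, and it does so transversally.

Extend the density along these orbits by \eqref{e:sim}, and by zero elsewhere.
The result is again at most $\min\{1,H|X|^{-a/2}\}$. It depends weak*
continuously on $\theta$. Indeed, $U$ and $h$ depend on $\theta$ continuously
in the locally uniform topology. Long backward times give small density, and
long forward times give small volume since $\dv U\le C\beta^{3/4}$. Schauder's
theorem provides a fixed point $\theta$. We shall show that no truncation is
active.

\step{Step 2: The angular distribution.}
This step holds whether or not the truncations are active. While $s$ changes by
a bounded amount, $\wt W$ changes the direction of an orbit by $o(1)$. In
$\{\sigma\ge0\}$ this takes time $o(1)$, and $\sigma$ changes by
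$O(\sqrt\beta)$ per unit of $s$. Put
$\bar s(\sigma)=\beta^{-1}\int_\sigma^0\wt\lambda$ for $\sigma\le0$, and
$\bar s=0$ for $\sigma\ge0$.

We follow each point to the section. If $\sigma\le N-\beta^{3/4}$ and
$\bar s(\sigma)$ is bounded, this gives the following description of
$\Theta_\sigma$, up to $o(1)$ in $L^1$.
\begin{itemize}
\item Each meridian is either empty or carries the profile
$(1-1/H)\Upsilon(q/Q)$, where $Q=\exp(\frac32\int\wt\nu\dd\tau)$.
\item We have $e^{-2|s|}\le Q\le e^{2\delta|s|}$. If $\sigma\ge0$, then
$|\log Q|\le2\delta|s|$.
\item The meridians with $s<-\bar s(\sigma)$ are occupied. The others are empty
if $\sigma\le0$, and are occupied if $\sigma\ge\beta^{3/4}$.
\end{itemize}
For $\sigma<-\beta^{3/4}$ the profile is in addition subject to the logistic
decay, and the error is $o(1)$ relative to its maximum.

In particular $\varphi\ge3$ on $[-1,N-\beta^{3/4}]$. The function
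$1-3\omega_3^2$ integrates to zero over the lower half of each meridian. Since
$H$ is large, \eqref{e:deriv} gives $|\nu'|\le C\eps$ wherever the description
holds.

Finally, for $\sigma\le0$ the ratios $|X_1/X_2|$ and $|X_3/X_2|$ decay backward
at rates $2\wt\lambda$ and at least $\wt\lambda/2$. The errors are bounded by
$C_H\beta^{-1/8}(e^{\sigma/(12\beta)}+\wt\lambda)$. So on $\supp\theta$
\begin{equation}\label{e:needle}
|X_1/X_2|+|X_3/X_2|\le3He^{-\bar s(\sigma)/2}+o(1)\qquad(\sigma\le0).
\end{equation}

\step{Step 3: The zone $\sigma\le0$.}
We claim that in this zone
\begin{equation}\label{e:outer}
\lambda'\ge c\varphi,\qquad-\delta\lambda'\le\nu'\le\lambda'.
\end{equation}
Fix large numbers $s_0=s_0(\delta)$ and $s_1=s_1(H)$. If $\bar s\ge s_1$, then
by \eqref{e:needle} the charge is close to the $X_2$-axis, and $\nu'/\lambda'$
is close to $2/3$. If $s_0\le\bar s\le s_1$, an occupied meridian is filled
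between latitudes $-\psi_1$ and $O(\eps\psi_1)$. Up to a common factor, it
contributes
\[
3\tanh(2|s|)\big(\sin\psi_1-\tfrac13\sin^3\psi_1\big)+O(\eps\psi_1)
\quad\text{and}\quad2\sin\psi_1\cos^2\psi_1+O(\eps\psi_1)
\]
to $\lambda'$ and $\nu'$. If $\bar s\le s_0$, Step 2 gives
$\lambda'\ge c\varphi$ and $|\nu'|\le C(s_0)\eps\lambda'$. This proves
\eqref{e:outer}.

Now test the truncated equation with the function $\zeta$ from Lemma
\ref{le:balance}. In this zone $\dv U$ is bounded, so
\[
\beta\bar\varphi(\sigma)\le C\int_{-\infty}^\sigma(1+\lambda)\varphi
\le C(1+\lambda(\sigma))^2 .
\]
At $\sigma=0$ this gives $\lambda(0)\ge c\sqrt\beta$. As $\lambda$ is Lipschitz,
it follows that $\mathsf w^3\le C(1+\lambda)^2/\beta$ for $\sigma\le0$. We also
have $\mathsf w\le CHe^{\sigma/(6\beta)}$. Use the first bound where
$\lambda\ge1$, and the geometric mean of the two bounds elsewhere. This shows
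$\wt W=W$.

By \eqref{e:outer}, no truncation is active as long as
$\lambda\le\beta^{3/4}$. There Lemma \ref{le:balance} gives
$2\pi|A|^2=\beta\bar\varphi+O(1+\lambda)$. Hence $\lambda\le C\sqrt\beta$, and
no truncation is active for any $\sigma\le0$.

Where $\bar s=s_0$ we have $\bar\varphi\le Ce^{-2s_0}$, hence
$|A|\le Ce^{-s_0}\sqrt\beta$. From there on $|\nu'|\le C(s_0)\eps\lambda'$.
(If $\bar s<s_0$ everywhere, this holds on the whole zone.) The choice of $s_0$
and $\eps$ gives $|\nu(0)|\le\delta\sqrt\beta/100$.

\step{Step 4: The zone $0\le\sigma\le N':=N-2\beta^{3/4}$.}
If $\pm\nu\ge\delta\sqrt\beta/100$, then $\pm h\le-1$. Also
$|h'|\le2\delta/\sqrt\beta$, because $|\nu'|\le C\eps$. By Step 2, the occupied
meridians are filled up to $\tan\psi=\eps g$ with
\[
g=h(\sigma)g_0+O(\delta),
\]
up to an $L^1$-error that is negligible compared with $\eps^2$. Thus $4\pi\nu'$
equals $\eps\int g\dd\phi+O(\eps^2)$, where the integral runs over the occupied
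meridians. So $\pm\nu'<0$ whenever $\pm\nu\ge\delta\sqrt\beta/100$. Therefore
$|\nu|\le\delta\sqrt\beta/100$ on $[0,N']$.

Let $\sigma\ge2\beta^{3/4}$. The functions $h$, $\log\wt\lambda$ and
$\wt\nu/\wt\lambda$ have derivatives $O(\beta^{-1/2})$. Hence
$\Theta_{\sigma+u}-\Theta_\sigma=o(1)$ in $L^1$ for bounded $u$. Since $k$ is
integrable, Lemma \ref{le:cone} gives
\[
F(\sigma)\le\eps^2\big(h(\sigma)^2\mathcal Q(g_0)+C\delta\big).
\]
Over one period of the cosine, the second term of $h$ varies by
$O(\eps/\delta^2)$. So the mean of $h^2$ over a period is at least $1/3$. As
long as no truncation is active, Lemma \ref{le:balance} yields
\[
2\pi|A(\sigma)|^2\ge3\beta-C\beta^{3/4}+c\eps^2\sigma-C(1+|A(\sigma)|).
\]
This implies $\lambda\ge\sqrt\beta/3$ and $|\nu|\le\delta\lambda/30$. The upper
truncation of $\lambda$ is inactive since $\lambda'\le3/2$, and that of $W$ is
inactive since $\mathsf w\le C$. By continuity no truncation is active on
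$[0,N']$, and $\lambda(N')\ge c\eps\sqrt N$.

\step{Step 5: Conclusion.}
Take $N$ so large that $\lambda(N')\gg\beta$. On $[N',N+1]$ the matrix $A$
changes by $O(\beta^{3/4})$. At these scales $|X_1|$ grows forward and $|X_2|$
grows backward along the orbits through the section. Hence $\theta=0$ and $A$
is constant for $\sigma\ge N+1$. So $U=\K\theta$ everywhere, and the strain has
the asserted form.

The orbits through the section come from infinity and avoid $\Pi$. Thus
$\theta=\theta[\rho_0,U]$ for a continuous homogeneous datum with
$\supp\rho_0\cap\Pi=\{0\}$. The part of a narrow cone around the $X_1$-axis
with $1\le\sigma\le N+2$ is strictly forward invariant. It absorbs these
orbits, and also those that start near $0$ outside $\Pi$. This gives (S1). In
$\Pi$ we have $\dot\sigma\ge\beta/2$, which gives (S2). \qed

\section{Changing the strain by small packets}\label{se:packets}

From now on $\beta$ is fixed as in Proposition \ref{pr:engine}. We argue by
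contradiction and make the following assumption.

\begin{assU}
For every $T>0$, any two solutions with the same $T$-datum are equivalent.
\end{assU}

\subsection{Persistence of saddles}

We use the fixed point index for compact maps on closed convex subsets of a
Banach space \cite[\S12]{GrD03}. A compact self-map has index $1$. The index
satisfies excision, homotopy invariance and the product formula, and a nonzero
index gives a fixed point.

For a saddle $(\rho_0,\bar V)$, let $\N_\delta$ be the set of $V\in\V$ with
$\|V-\bar V\|\le\delta$, $V(\cdot,0)=0$, and $\dv V=0$ on $\mathcal O$. Such
fields are harmonic on $\mathcal O$. The next lemma is the only place where
Assumption U is used. The period in it may be $T$ or $2T$.

\begin{lemma}\label{le:index}
For every small $\delta>0$ there is $\delta'\in(0,\delta]$ with the following
property. Let $\W\subset\{w\in\V:\|w\|\le\delta'\}$ be nonempty, closed and
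convex, and let $\Gamma:\N_\delta\times\W\to\W$ be continuous and compact. Then
there are $V\in\N_\delta$ and $w\in\W$ with $V=\mathcal T(V+w)$ and
$w=\Gamma(V,w)$.
\end{lemma}
\begin{proof}
By Assumption U, the density of any fixed point of $\mathcal T$ has the form
$\bar\theta(\tau,\cdot+\zeta(\tau))$, where $\bar\theta=\dv\bar V$. Since
$\bar\theta$ is nonzero and decays, $\zeta$ is unique. So it is periodic and
lies on the $X_3$-axis. Comparing the two equations shows that $\zeta$ is an
orbit of $\bar V$. A periodic orbit has label $0$, so $\zeta=0$ by (S2). Thus
$\bar V$ is the only fixed point, and its index is $1$.

By \eqref{e:vacuum} there is $\delta_1\le\delta$ such that
$\mathcal T(U)\in\N_\delta$ for $\|U-\bar V\|\le2\delta_1$. By compactness there
is $\delta'\le\delta_1$ such that $V\ne\mathcal T(V+w)$ whenever
$\|V-\bar V\|=\delta_1$ and $\|w\|\le\delta'$. Fix $w_0\in\W$. The homotopy
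\[
(V,w)\mapsto\big(\mathcal T(V+\vartheta w),\
\vartheta\,\Gamma(\mathcal T(V+w),w)+(1-\vartheta)w_0\big),
\qquad\vartheta\in[0,1],
\]
has no fixed point with $\|V-\bar V\|=\delta_1$. Its index is $1$ at
$\vartheta=0$, so it has a fixed point at $\vartheta=1$.
\end{proof}

\subsection{Orbits that pass near the origin}

\begin{lemma}\label{le:orbit}
Consider a saddle with strain $A$, and let $\kappa>0$. There are
$\gamma,C>0$, depending only on $\kappa,\beta,T$ and a bound for $A$, and for
every small $r>0$ there are $\delta,\varrho>0$, with the following property.
Let $X$ be an orbit of a field $U$ with $\|U-\bar V\|\le2\delta$. Assume that
$l=|X(\tau_0)|\in(0,\delta]$ and that $|U-AX|\le\gamma|X|$ for
$l/C\le|X|\le r$.
\begin{itemize}
\item[(a)] If $|X_1(\tau_0)|\ge\kappa l$, then the orbit is repelled and
$|X(\tau_0+s)|\ge\min\{le^{2\beta s}/C,\varrho\}$ for $s\ge0$. We have
$|X_1|\ge|X|/C$ until it leaves $B_r$. Afterwards it avoids
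$B_\varrho\cup\mathcal C_\varrho$.
\item[(b)] If $|X_k(\tau_0)|\ge\kappa l$ and $m_k$ is the least entry of $m$,
then the label is nonzero and
$|X(\tau_0-s)|\ge\min\{le^{2\beta s}/C,\varrho\}$ for $s\ge0$.
\end{itemize}
\end{lemma}
\begin{proof}
The vector $\Xi=e^{m\tau-S(\tau)}X$ satisfies
$\dot\Xi=(m-\beta)\Xi+O(\gamma|\Xi|)$. For small $\gamma$ a cone
$\{|\Xi_1|\ge\kappa'|\Xi|\}$ is forward invariant, and in it $|\Xi_1|$ grows at
a rate of at least $2\beta$. The orbit leaves $B_r$ in a compact set of points
that are repelled by (S1). This proves (a).

In (b) we have $m_k\le-5\beta$. If $|m_2-m_3|\ge\beta$, use a cone around the
$X_k$-axis; otherwise use a cone around $\Pi$. This cone is backward invariant,
with a growth rate of at least $2\beta$. Every point with $|X|=r$ is repelled
or has a nonzero label, and both conditions are open. So this sphere, taken
over one period, is the union of a compact set of each kind. Our orbit later
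reaches $B_\delta$, so it enters $B_r$ through the second set. On that set the
labels of $2\delta$-orbits are bounded away from $0$, and their past avoids a
ball $B_\varrho$.
\end{proof}

We call $\theta'=\theta[\rho',U]$ an \emph{$\eta$-train} if the orbits in its
support are divided into packets as follows. The packets have distinct
reference times $\tau_0\in\frac T2\Z$, and $s=\tau-\tau_0$ is called the
\emph{age}. At age $0$ a packet has density at most $\eps\le1/2$. At all ages
\begin{equation}\label{e:train}
\min\{\eta e^{2\beta|s|}/C_1,\varrho\}\le|X|\le C_1\eta e^{C_2|s|}.
\end{equation}

\begin{lemma}\label{le:train}
As $\eta\to0$, an $\eta$-train satisfies $\K\theta'\in\V$ and
$\|\K\theta'\|\to0$. Its part $\theta'_N$ with $|s|\ge N$ satisfies
\[
\Phi_0(\theta'_N)\le C(C_1,T)\,\eps e^{-\beta N}+o(1).
\]
For some $c,C>0$ independent of $\eta$, we have
$\Phi_r(\theta')\le C(\eta/r)^c$ for $r\ge\eta$, and
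$\theta'\le C(\eta/|X|)^c$ at negative ages.
\end{lemma}
\begin{proof}
The density at age $s$ is at most $2\eps e^s$. Since $0\le\dv U\le2$, the mass
of a packet is at most
\begin{equation}\label{e:mass}
C\eps\eta^3e^{-2\beta s}\quad(s\ge0),\qquad\qquad
C\eps\eta^3e^{3\beta|s|}\quad(s\le0).
\end{equation}
For the ages at which the minimum in \eqref{e:train} is the first entry, the
bounds on $\Phi$ follow by summing geometric series. The other positive ages
have total mass $O(\eta^3)$ and lie outside $B_\varrho$.

The other negative ages also lie outside $B_\varrho$. These orbits are in $B_1$
at age $-s_1$, where $s_1=c\log(1/\eta)$. By \eqref{e:label} they satisfy
$|X|\le Ce^{\beta(|s|-s_1)}$ at earlier ages. So their density is at most
$C\eta^c|X|^{-a}$, which gives the remaining bounds on $\Phi$ and
$\K\theta'$. The pointwise bound follows from the upper estimate in
\eqref{e:train}.
\end{proof}

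\subsection{An oscillating strain}

Let $\mathcal R$ be the closure in $\mathcal H$ of the set of strains of
saddles with period $T$. Let $f\ge0$ be continuous, with compact support in
$\{|\log|Y_1Y_2Y_3||<\beta T\}$. Define
\[
E_f(A)(\tau)=\frac1{4\pi}\sum_{s\in\tau+T\Z}e^s\int f(Y)\,
\frac{|Z|^2I-3Z\otimes Z}{|Z|^5}\Big|_{Z=e^{S(s)}Y}\dd Y .
\]
This is a locally Lipschitz vector field on $\mathcal H$.

\begin{lemma}\label{le:tangent}
For $A\in\mathcal R$ we have $\dist(A+\eps E_f(A),\mathcal R)=o(\eps)$, locally
uniformly in $A$.
\end{lemma}
\begin{proof}
It suffices to treat the strain $A$ of a saddle, with an error that depends
only on $f,T,\beta$ and a bound for $A$. Let $\W$ consist of the $T$-periodic
fields $\K\theta'\in\V$ with $\Phi_0(\theta')\le C_3\eps$ at all times and
$\|\K\theta'\|\le\delta'$. Choose $r$ and then $\delta$ small. By
\eqref{e:iso}, every $U=V+w$ with $(V,w)\in\N_\delta\times\W$ satisfies
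\begin{equation}\label{e:near}
|U-AX|\le C\eps^{1/3}|X|\qquad\text{on }B_r .
\end{equation}
For small $\eps$ and $\eta$, Lemma \ref{le:orbit} applies to the orbits that
pass through $\eta\supp f$ at time $0$. They do not meet this set at any other
time $nT$. For large $|n|$ this follows from the lemma. For bounded $|n|$ it
follows from \eqref{e:near}, since the linear flow multiplies $X_1X_2X_3$ by
$e^{-3\beta nT}$.

So there is a $T$-datum $\rho'_U$, carried by these orbits and their time
shifts, with $\theta[\rho'_U,U](0,X)=\eps f(X/\eta)$ on $\eta\supp f$. This
density is an $\eta$-train. By Lemma \ref{le:train}, the map
$\Gamma(V,w)=\K\theta[\rho'_U,U]$ takes values in $\W$, if $C_3$ is large and
$\eta$ is small. It is continuous and compact for the same reasons as
$\mathcal T$.

Lemma \ref{le:index} provides a fixed point. By \eqref{e:vacuum}, $\rho_0$ and
$\rho'_U$ have disjoint supports, so $U=\K\theta[\rho_0+\rho'_U,U]$. This is
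again a saddle. Indeed, the old orbits remain repelled for small $\delta$.
Lemma \ref{le:orbit}(a) covers the new orbits, and also the points near $0$
outside $\Pi$, which enter its cone. Property (S2) persists outside $B_r$ by
compactness. Inside $B_r$ it follows from \eqref{e:near} and $m_2,m_3<\beta/2$.

The new strain is $\nabla V(\cdot,0)+\nabla w(\cdot,0)$. The first term tends to
$A$ as $\delta\to0$. In the second term, the ages $|s|\ge N$ contribute at most
$C\eps e^{-\beta N}+o(1)$. For $|s|\le N$, \eqref{e:near} shows that the flow
differs from the linear one by a relative error $O_N(\eps^{1/3})$. So the
density equals $\eps e^sf(e^{\beta s-S(s)}X/\eta)+o(\eps)$. Hence
$\nabla w(\cdot,0)=\eps E_f(A)+o(\eps)$.
\end{proof}

\begin{proposition}\label{pr:osc}
Let $M\ge2$ and $\ee=(0,1,-1)$. There are arbitrarily large $\Lambda$ for which
a saddle with period $T=\Lambda^{-2}$ satisfies $|A-S_*'|\le1$, where
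\[
S_*(\tau)=\frac\tau T\big(\log2M^2,-\log M,-\log2M\big)
+\Lambda\sin(2\pi\tau/T)\,\ee .
\]
\end{proposition}
\begin{proof}
\step{Step 1: The path.}
Take a constant strain $A_0$ from Proposition \ref{pr:engine} with $\lambda$
large. Define $\Lambda$ by $\Lambda\omega=\lambda/4$, where $\omega=2\pi/T$. We
join $A_0$ by a segment to $A_0/2+\Lambda\omega\cos(\omega\tau)\ee$, and this by
a second segment to $S_*'$. Both segments lie in $\mathcal H$. Their points
have
\[
S=m\tau+\gamma\sin(\omega\tau)\ee,\qquad 0\le\gamma\le\Lambda,\qquad
m_1\ge1/T,\qquad|m|\le Cm_1,\qquad T\|A\|\le C\Lambda .
\]
Let $E$ be the direction of the segment, and let $\mu$ be the mean of
$-E\cdot A$. On the first segment $\mu\ge\lambda^2/4$. On the second segment
$\mu\ge c\lambda/T$. In both cases
\begin{equation}\label{e:diss}
\mu\ge c\Lambda^2\|E\| .
\end{equation}

\step{Step 2: Admissible directions.}
On the plane $\mathbb H$ of trace-free vectors let
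$G(Z)=(\sum_ke^{2Z_k})^{-3/2}$, and use the coordinates $Z=um+v\ee$. If $f$
concentrates at the point $e^{-Z}$ and its mirror images, then $E_f(A)$ tends
to a positive multiple of $\sum_se^s\nabla G(S(s)-Z)$.

The conclusion of Lemma \ref{le:tangent} is preserved under sums and locally
uniform limits of vector fields. So it holds for the integral of these fields
against any bounded continuous $p\ge0$ on the strip $\{0\le u\le T\}$. Extend
$p$ so that $e^up$ is $T$-periodic in $u$. At our point $A$, the integrated
field then equals $e^\tau\nabla(G*p)(S(\tau))$. We now find $p\ge0$ for which
this is $E(\tau)$.

\step{Step 3: Deconvolution.}
Let $v_0(u)=\gamma\sin\omega u$ and $\kappa=c_0/\Lambda$. Let $\Psi$ be the
periodic solution of $\Psi'-\Psi=E\cdot A$. It is a trigonometric polynomial of
degree two, and $\Psi=\mu+O(\Lambda\|E\|)$. Put
\[
\wt G(u,v)=e^{-u}\Big(\Psi(u)+E(u)\cdot\ee\;
\frac{\sin\kappa v-\sin\kappa v_0(u)}{\kappa\cos\kappa v_0(u)}\Big).
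\]
Then $e^\tau\nabla\wt G(S(\tau))=E(\tau)$, as one checks in the two directions
$\ee$ and $A(\tau)$. Apart from the constant $\mu$, the bracket is holomorphic
in $u$ and bounded by $C\Lambda\|E\|$ in a strip $|\operatorname{Im}\omega u|\le
C_4$. Here $C_4$ can be any given constant, if $c_0$ is small.

Thus $\wt G$ is a series of exponentials $e^{\zeta\cdot Z}$, with
$\zeta=(-1+ij\omega)\nabla u+i\iota\kappa\nabla v$, $j\in\Z$ and
$\iota\in\{0,\pm1\}$. Apart from $\mu$, the coefficients are
$O(\Lambda\|E\|e^{-C_4|j|})$. Computing
$\int_{\R_+^3}e^{-|X|^2}\prod X_k^{-\zeta_k}\dd X$ in the coordinates $X=re^Z$
gives
\[
G*e^{\zeta\cdot Z}=c\prod_{k=1}^3\Gamma\Big(\frac{1-\zeta_k}2\Big)\,
e^{\zeta\cdot Z}.
\]
Here $\operatorname{Re}\zeta$ is small and
$|\operatorname{Im}\zeta|\le C(1+|j|)$. So the reciprocal of the multiplier is
at most $Ce^{C|j|}$. For $j=\iota=0$ the multiplier is positive and of order
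one. Dividing term by term, we get $\wt G=G*p$ with
$e^up\ge c\mu-C\Lambda\|E\|$. This is positive by \eqref{e:diss}.

\step{Step 4: Conclusion.}
At each of its points, the path is tangent to a field with the property of
Lemma \ref{le:tangent}. The Lipschitz constants of these fields are bounded
along the path. So the distance $d$ from the path to $\mathcal R$ has upper
right derivative at most $Cd$ as long as it is small. It vanishes at $A_0$, and
hence also at $S_*'$.
\end{proof}

\section{Period doubling and non-uniqueness}\label{se:doubling}

We choose $M$ large, then $\Lambda$ large together with a saddle from
Proposition \ref{pr:osc}. We put $\eps=\Lambda^{-4}$. After that we choose $N$
large, $\delta$ small and $\eta$ small, in this order. In statements about
boxes and tubes, lengths and velocities are measured in units of $\eta$.

\subsection{A chain of striped blocks}

Let $D=e^{\beta T-S(T)}=\diag(\frac1{2M^2},M,2M)(1+O(T))$. For $j\in\Z$ define
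\begin{gather*}
\ell^0=(M^{-3}e^{-\Lambda},1,1),\qquad\ell^1=(M^{-4}e^{-\Lambda},D_2,1),\qquad
\ell^{j+2}=D\ell^j,\\
L^j(\tau)=e^{S(\tau)-\beta\tau}\ell^j,\qquad\xi_j=L^j_1,\qquad
\tau_j=jT/2,\qquad I_j=[\tau_j,\tau_{j+1}].
\end{gather*}
Then $L^{j+2}(\tau+T)=L^j(\tau)$. Block $j$ has the age $s_j=\tau-\tau_j$ and
the coordinates $y=(|X_1|/L^j_1,\,|X_2|/L^j_2,\,X_3/L^j_3)$. It occupies the
box $B_j=\{\max_k|y_k-1|\le1/50\}$.

Put $(p_j,q_j)=(2,3)$ for even $j$ and $(p_j,q_j)=(3,2)$ for odd $j$. During
$I_j$ the direction $p_j$ is stretched and the direction $q_j$ is compressed.
The blocks $j-1$ and $j$ have the same size in direction $p_j$. Block $j$ is
larger by a factor of order $M$ in direction $q_j$, and smaller by such a
factor in direction $1$. Their volumes agree up to a factor $1+O(T)$.

At the midpoint of $I_j$, the ratio $\alpha_j=\xi_j/L^j_{q_j}$ has a value
$\bar\alpha_j\in[M^{-3},M^{-2}]$. The interaction takes place in the window
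\[
J_j=\{\tau\in I_j:\ \Lambda(1-|\sin(2\pi\tau/T)|)\le10\log M\}.
\]
There $L^j_{p_j}$ is of order $e^\Lambda$, while $\xi_j$ and $L^j_{q_j}$ are of
order $e^{-\Lambda}$, up to powers of $M$.

We fix four smooth nonzero functions with values in $[0,1]$.
\begin{itemize}
\item $\chi(y)=1$ for $|y-1|\le1/200$, and $\chi(y)=0$ for $|y-1|\ge1/100$.
\item $\chi_0(y)=\chi(1+4(y-1))$.
\item $\mathsf R$ is $1$-periodic, $\mathsf R(0)=1$, and $\mathsf R$ is
supported within $1/20$ of $\Z$.
\item $\mathsf C$ is $1$-periodic. It equals $1$ within $1/5$ of $\Z$, and $0$
within $1/5$ of $\Z+\frac12$.
\end{itemize}
Let $g_j=\frac1\pi\int\chi\int\chi_0\int_0^1\mathsf R$ for even $j$, and twice
this number for odd $j$. Define the stripe frequencies by
\begin{equation}\label{e:freq}
n_j\,g_j\,\eps\int_{J_j}\alpha_j\dd\tau=\tfrac12 .
\end{equation}
Then $1/n_j$ is comparable to $\eps\bar\alpha_jT\Lambda^{-1/2}$. So $n_j$ grows
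only polynomially in $\Lambda$.

In the next formulas $p=p_j$ and $q=q_j$. Consider the density
$\chi(y_1)\chi(y_q)\int_0^1\mathsf C$ in the $(X_1,X_q)$-plane. Let
$u_j(\tau,y)$ be the $q$-component of its planar Coulomb field at $X_q>0$,
multiplied by $\eps\chi_0(y_p)\mathsf R(n_{j-1}y_p)$. This will be the field of
block $j$ on itself. We compensate for it by setting
\begin{gather*}
\Psi_j(y)=n_j\int_{J_j}\frac{u_j}{L^j_q}\dd\tau=O(\log M),\\
f_j(y)=\chi(y_1)\chi_0(y_p)\chi(y_q)\,\mathsf R(n_{j-1}y_p)\,
\mathsf C\big(n_jy_q+\Psi_j(y)+\tfrac j2\big).
\end{gather*}
Note that $f_{j+2}=f_j$. Finally we define bits $b_j\in\{0,1\}$ by $b_0=0$ and
\[
b_{j+1}=1\iff j-b_j\text{ is even}.
\]
They satisfy $b_{j+2}=1-b_j$.

\subsection{A solution of twice the period}

\begin{proposition}\label{pr:double}
There are a $T$-datum $\rho_*$ and a $2T$-periodic field
$U=\K\theta+c(\tau)e_3$ with $\theta=\theta[\rho_*,U]$, such that for some
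$\tau$ the density $\theta(\tau+T)$ is not a translate of $\theta(\tau)$.
\end{proposition}

\begin{proof}
\step{Step 1: The set $\W$ and the map $\Gamma$.}
Let $\tau\in I_j$. We call block $i$ \emph{live} if $i\ge j-1$ and $s_i\ge-N$.
We call it \emph{spent} if $i\le j-2$ and $s_i\le N$, and \emph{remote}
otherwise. The spent blocks will lie in the tube
\[
\mathcal Z_j=\{\xi_j\le|X_1|\le e^{\Lambda^3N},\ \ |X_k|\le3L^{j-2}_k
\text{ for }k=2,3\}.
\]
Let $l_i^-$ and $l_i^+$ be the smaller and the larger of $L^i_2$ and $L^i_3$.
The set $\W$ consists of the $2T$-periodic fields
\begin{equation}\label{e:w}
w=\K\theta'-\int_{|Y|<\eta e^{\beta N}}K(Y)\theta'(Y)\dd Y
\end{equation}
in $\V$ that satisfy $\|w\|\le\delta'$ and, for all $j$ and $\tau\in I_j$, the
following conditions.
\begin{itemize}
\item[(W1)] In unscaled lengths, $\Phi_r(\theta')\le C_*(\eta/r)^c$ for
$r\ge\eta$, $\theta'\le C_*(\eta/|X|)^c$ on $\mathcal C_\varrho$, and
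$|w(\tau,0)|\le C_*\eta$.
\item[(W2)] On each live box $B_i$ we have $\theta'\le2\eps e^{s_i}$ and, for
$k=1,2,3$,
\[
|w_k|\le C_0\eps e^{s_i}\xi_i\big(\log(2+l^-_i/\xi_i)
+\Lambda^3l_i^-/l_i^+\big)+N^{-2}L^i_k .
\]
\item[(W3)] On $\mathcal Z_j$ we have $|w_1|\le\Lambda^{3/2}|X_1|$, and
$|w_k|\le4L_k^{j-2}$ for $k=2,3$.
\item[(W4)] Let $\tau\in J_j$. At the points of $B_j$ with $X_q>0$,
$|y_p-1|\le1/300$ and $\dist(n_{j-1}y_p,\Z)\le1/10$, we have
\[
|w_q-u_j-b_jg_j\eps\xi_j|\le g_j\eps\xi_j/20 .
\]
\end{itemize}
Here $C_0$ is a large absolute constant. The constants $c,\varrho,C_*$ come
from Lemmas \ref{le:orbit} and \ref{le:train} and do not depend on
$N,\delta,\eta$. The set $\W$ is closed and convex.

Let $U=V+w$ with $(V,w)\in\N_\delta\times\W$. For $i=0,1$ prescribe the density
$\eps e^{-N}f_i$ on $B_i$ at age $-N$, and transfer it to the labels. Extend the
result to a $T$-datum $\rho'_U$ by scaling; the scaled copies are the other
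blocks. Let $\Gamma(V,w)$ be the field \eqref{e:w} of $\theta[\rho'_U,U]$.

For large $N$, (W1) and \eqref{e:iso} give $|w|\le\frac\gamma2|X|$ for
$|X|\ge\eta e^{\beta N}$. So Lemma \ref{le:orbit}(b) applies at age $-N$. The
labels are therefore nonzero, and $\Gamma$ is well defined. We show that it
maps into $\W$.

\step{Step 2: All blocks arrive correctly.}
By periodicity, the blocks $i\equiv0,1\pmod4$ have the prescribed density at
age $-N$. For the other blocks we must compare an orbit $X$ of $U$ with the
orbit $\wt X$ of $U(\cdot+T)$ that has the same label. We claim that at age
$-N$
\begin{equation}\label{e:mismatch}
d_k:=\log(\wt X_k/X_k)=O(\delta+e^{-c'N}),\qquad k=1,2,3,
\end{equation}
with constants independent of $N,\delta,\eta$. In this step lengths are
unscaled.

In $\mathcal C_{\varrho/2}$ the field $V$ is harmonic and has the reflection
symmetries. So the functions $V_k/X_k$ are smooth there. With respect to the
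variables $\log|X_l|$ their derivatives are $O(\pi(X))$, where
$\pi(X)=\min\{|X|,|X|^{-a/2}\}$. They differ from $\bar V_k/X_k$ by
$O(\delta\pi(X))$, except for the additional term
$e_k(\tau)=\partial_k(V_k-\bar V_k)(\tau,0)=O(\delta)$ inside $B_r$. By (W1),
\eqref{e:iso} and \eqref{e:mult},
\[
|w_k/X_k|\le C(\eta/|X|)^{c/3}\log(e|X|/|X_k|).
\]
We have $m_3<m_2-\beta$. So $X$ is very close to the $X_3$-axis at age $-N$.
Backward in time its angle with the axis decays exponentially while it is in
$B_r$, and afterwards the angle changes by a bounded factor. By continuity $X$
stays in $\mathcal C_{\varrho/4}$, and the logarithm above is
$O(1+\log(|X|/\eta))$.

Along this orbit $\int\pi(X)\dd\tau\le C$ and
$\int|w_k/X_k|\dd\tau\le Ce^{-c'N}$. The only other source term in the equation
for $d_k$ is $e_k(\tau+T)-e_k(\tau)$. It acts for a time of order
$\log(1/\eta)$, but its integral over any interval telescopes and is
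$O(\delta)$. Since $d_k\to0$ as $\tau\to-\infty$, Gronwall's lemma gives
\eqref{e:mismatch}. The same holds with the two fields exchanged.

So at age $-N$ every block has the density $\eps e^{-N}f_i$, up to an
arbitrarily small displacement in $y$.

\step{Step 3: Motion of the live blocks.}
On the boxes and the tube, $V-AX$ is negligible for small $\delta$ and $\eta$.
Thus $|\dot y_k|=|w_k|/L^i_k$, up to an arbitrarily small error. A particle of a
live block carries the density $\eps e^{s}f_i(1+O(\eps))$, with $f_i$ evaluated
at its initial position. By (W2), $y_1$ changes by
$O(\eps\Lambda^3)=O(1/\Lambda)$ in total.

For $k=2,3$ put $\alpha=\xi_i/L_k^i$. The first term in (W2) contributes at
most $C\eps\alpha\log(2+1/\alpha)$ to $|\dot y_k|$. The other terms contribute
$O(e^{-\Lambda/2}+1/N)$ in total, which is negligible compared with $1/n_i$.

The function $\alpha$ has one peak in each $I_l$ with $q_l=k$. Successive peaks
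grow by a factor of at least $M^3$. A peak of height $\bar\alpha$ moves $y_k$
by at most $C\eps\bar\alpha\log(2+1/\bar\alpha)T\Lambda^{-1/2}$. The part
outside $J_l$ is smaller by a factor $M^{-9}$. For $k=q_i$ the peak in $I_i$
has height $\bar\alpha_i$. For $k=p_i$ the peaks in $I_{i-1}$ and $I_{i+1}$
have heights $O(\bar\alpha_{i-1}/M)$ and $O(M^2\bar\alpha_{i-1})$. Comparing
with \eqref{e:freq}, we obtain:
\begin{itemize}
\item[(i)] $y$ changes by $O(1/\Lambda)$ in total, so each live block stays in
its box;
\item[(ii)] $n_{i-1}y_{p_i}$ changes by $O(\log M/M)$ before $J_{i+1}$;
\item[(iii)] $n_iy_{q_i}$ changes by $O(\log M/M)$ outside $J_i$.
\end{itemize}
By (i) and (ii), condition (W4) applies during $J_i$ to all particles near the
support of $\chi(y_1)\chi_0(y_p)\chi(y_q)\mathsf R(n_{i-1}y_p)$. With
\eqref{e:freq} this gives:
\begin{itemize}
\item[(iv)] during $J_i$ the phase $n_iy_{q_i}$ increases by $\Psi_i(y)+b_i/2$,
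up to an error of at most $1/40+O(\log^2M/M)$.
\end{itemize}

Let $\theta'$ now denote the new density. At the beginning of $J_j$, (i)--(iii)
give
\begin{equation}\label{e:rec}
\theta'/\eps=f_j(y)+O(\log^2M/M)\qquad\text{on }B_j .
\end{equation}
At the same time consider the points of $B_{j-1}$ with
$\dist(n_{j-1}y_{p_j},\Z)\le1/8$. By (iv), the argument of $\mathsf C$ carried
by such a point is within $1/8+1/30<1/5$ of $\Z+(j-1-b_{j-1})/2$. So this
factor equals $b_j$ exactly, and at these points
\begin{equation}\label{e:src}
\theta'/\eps=b_j\,\chi(y_1)\chi_0(y_{q_j})\chi(y_{p_j})
\mathsf R(n_{j-2}y_{q_j})+O(\log M/M).
\end{equation}
Thus the phase error of one block is not passed on to the next.

\step{Step 4: Motion of the spent blocks, and (W1).}
Let $k=2,3$. By (W3), during $I_j$ a spent particle moves by at most
$CTL_k^{j-2}$ relative to the linear flow. These displacements sum
geometrically, so $|X_k|\le2L_k^{j-2}$. Also
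$|X_1|\ge\frac12\xi_ie^{-\Lambda^{3/2}s_i}\ge\xi_je^{\Lambda^2s_i}$. Hence the
spent blocks stay in the tube, and Lemma \ref{le:orbit}(a) applies at age $N$.

Different blocks lie on different orbits, since the later one is live in its
own box while the earlier one is elsewhere. So $\theta'$ is an $\eta$-train,
with constants independent of $N$. Positive ages meet $\mathcal C_\varrho$ only
at distance $O(\eta)$ from the origin. Now Lemma \ref{le:train} and
\eqref{e:mass} give (W1), and also $\|w\|\le\delta'$ for small $\eta$.

\step{Step 5: The remote blocks are negligible.}
The remote charge lies in $\{|Y|\ge e^{\beta N}\}$. As long as it is in $B_r$,
it satisfies $|Y_1|\ge|Y|/C$ at positive ages and $|Y_3|\ge|Y|/C$ at negative
ages.

On a live box we use \eqref{e:iso} and \eqref{e:mult}. There
$|X|\le C|X_3|$ and $\log(|X|/|X_k|)\le CN$. The nearby remote density is at
most $e^{-N}$, and $\Phi_0(\theta'_N)\le Ce^{-\beta N}$. So the $k$-th component
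of the remote field is $O(Ne^{-N}L^i_k)$.

On the tube, \eqref{e:mass} shows that the positive remote ages have mass
$O(e^{-2\beta N})$, hence field $O(e^{-\beta N/2})$. The negative remote ages
are at distance at least $|Y|/C$ and contribute $O(e^{-\beta N})$. The charge
outside $B_\varrho$ contributes $o(1)$ as $\eta\to0$.

The terms $K(Y)$ that remain in \eqref{e:w} for the other blocks sum to
$O(e^{-\beta N/2})e_3$. So it suffices to verify (W2)--(W4) for the field
$K*\theta'$ of the live and spent blocks.

\step{Step 6: Verification of (W2) and (W3).}
Consider a live box $B_i$. By \eqref{e:bar}, the blocks $i'\ge i$ contribute a
geometric series that is bounded by the first term in (W2). If block $i-1$ is
live, integration in direction $p_i$ bounds its field by
\[
C\eps e^{s_i}\xi_{i-1}L^{i-1}_{q_i}/L^i_{q_i}\le C\eps e^{s_i}\xi_i .
\]
All other earlier blocks have total mass at most
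$CT^{-1}\eps e^{s_i}\xi_il_i^-l_i^+$. Their distance from $B_i$ is at least
$l_i^+/C_M$. So their field is bounded by the second term in (W2).

On the tube, the live blocks contribute at most $C_M\eps\Lambda\xi_j$ by
\eqref{e:bar}, which is negligible. For $k=2,3$ the spent blocks contribute at
most $3L_k^{j-2}$ by \eqref{e:slab}. The cross-section of the tube has diameter
at most $C_Me^\Lambda$, and $\xi_j\ge e^{-\Lambda}/C_M$. So \eqref{e:ker} bounds
the first component by $C\Lambda|X_1|$. This proves (W3).

\step{Step 7: Verification of (W4).}
Let $\tau\in J_j$, and let $X$ be as in (W4). By Step 6, all blocks other than
$j-1$ and $j$ contribute $O(\eps\xi_j\log M/M)$. The error terms in
\eqref{e:rec} and \eqref{e:src} are carried along with the particles. By the
estimates of Step 6 they contribute $O(\eps\xi_j\log^3M/M)$.

For the main terms we fix $M$, rescale lengths around $X$ by $L^j_q$, and let
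$\Lambda\to\infty$. Both blocks then have bounded cross-sections in the
$(X_1,X_q)$-plane. By (W2), during $J_j$ the particles move by $o(1)$ in these
units, relative to the linear flow, and the relative Jacobian tends to $1$.

The stripes in direction $p$ have spacing $L^j_p/(n_{j-1}L^j_q)\to\infty$. So
the densities become independent of $X_p$ on bounded sets. The stripes in
direction $q$ have spacing tending to $0$. So the factor $\mathsf C$ in
\eqref{e:rec} and the factor $\mathsf R$ in \eqref{e:src} converge weakly to
their means. The densities $\theta'/\eps$ are bounded, and $K$ is integrable on
a tube of bounded cross-section. Hence the fields converge uniformly to the
planar ones.

Block $j$ therefore contributes $u_j+o(\eps\xi_j)$. Block $j-1$, together with
its mirror images, is a charged line of relative width $O(1/M)$ at distance
$y_qL^j_q$. Its charge per unit length is
$2\pi b_jg_j\eps\xi_jL^j_q(1+o(1))$. So it contributes
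$b_jg_j\eps\xi_j(y_q^{-1}+O(1/M))$. As $|y_q^{-1}-1|\le1/49$, condition (W4)
follows for large $M$ and $\Lambda$.

\step{Step 8: Conclusion.}
Steps 5--7 also show that $\W$ is nonempty. Apply them to the ideal density in
which block $j$ follows the linear flow, receives the additional velocity
$u_j+b_jg_j\eps\xi_j$ in direction $q_j$ during $J_j$ (extended by symmetry),
and is switched off continuously for $|s_j|>N$.

Lemma \ref{le:index} now provides a fixed point $(V,w)$. By \eqref{e:vacuum},
$\rho_0$ and $\rho'_U$ have disjoint supports. So $\rho_*=\rho_0+\rho'_U$ and
$U=V+w$ have the required form.

Let $\tau$ be the beginning of $J_2$. Take a line parallel to the $X_3$-axis
through $B_1$, with $y_1=1$, $n_1y_2\in\Z$ and $|y_2-1|\le1/200$. Apart from
$B_1$, this line meets only remote charge of negative age, whose density is at
most $e^{-N}$. By \eqref{e:src}, the supremum of $\theta(\tau)$ on the line is
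$\eps(b_2+O(\log M/M))$. In the same way, the supremum of $\theta(\tau+T)$ on
the same line is $\eps(b_4+O(\log M/M))$. Both statements also hold for nearby
lines.

Since $b_4\ne b_2$, the two densities are not translates in direction $X_3$.
All other translations are excluded by evenness.
\end{proof}

\subsection{The Main Result}

We can now prove the result stated in the introduction.

\begin{theorem}
For every sufficiently small $a>0$ there are $T>0$ and a $T$-datum
$0\le\rho_0\le|x|^{-a}$ with two inequivalent solutions.
\end{theorem}
\begin{proof}
The equation is invariant under $\rho(t,x)\mapsto\rho(t,\mu x)$, so the constant
in the bound $\rho_0\le C|x|^{-a}$ is irrelevant. If the theorem fails, then
Assumption U holds, and we can take $\rho_*,U,\theta$ from Proposition
\ref{pr:double}.

On the $X_3$-axis the period map of $U$ maps a large interval into itself. So
there is a $2T$-periodic orbit $\zeta$ on this axis. The density
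$\hat\theta(\tau,X)=\theta(\tau,X+\zeta(\tau))$ solves \eqref{e:sim} with the
field $U(\cdot+\zeta)-U(\zeta)=\K\hat\theta$. Since $\zeta$ is bounded,
\[
\rho(t,x)=t^{-1}\hat\theta(\log t,x/t^\beta)
\]
is a solution with datum $\rho_*$. Since $\rho_*$ is a $T$-datum,
$e^T\rho(e^Tt,e^{\beta T}x)$ is a solution with the same datum. By Proposition
\ref{pr:double} the two are inequivalent. This contradicts Assumption U.
\end{proof}

\appendix
\section{The functional $\mathcal F$ near a half-space}\label{app}

\begin{proof}[Proof of Lemma \ref{le:cone}]
We have $\mathcal F(\Theta)=\int\Theta+\langle\Theta,\mathsf L\Theta\rangle$,
where $\mathsf L$ has the kernel $\int_\R k(u,\omega{\cdot}\omega')\dd u$.
Integrating \eqref{e:k} term by term shows that $\mathsf L$ multiplies
spherical harmonics of degree $n$ by
\[
\frac6{(n-2)(n+3)}\quad(n\ne2),\qquad\qquad-\frac9{25}\quad(n=2).
\]
The integral $\int_{-1}^1P_nP_2\log\frac{1-c}2\dd c$ equals $-2/(|n-2|(n+3))$
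for $n\ne2$, and $-41/75$ for $n=2$. Comparing coefficients, we find that the
kernel of $\mathsf L$ is $-\frac3{2\pi}B(\omega{\cdot}\omega')$, where
\[
B(c)=P_2(c)\log\frac{1-c}2+\frac{5c^2+3c-1}2 .
\]

Let $\Theta_0=\mathbf 1_{\{\omega_3<0\}}$. We have $\mathsf L1=-1$, and
$(\Delta+6)\mathsf L=-6$ on odd functions. Since
$(\Delta+6)(\omega_3|\omega_3|)=2\operatorname{sign}\omega_3$, it follows that
\[
1+2\mathsf L\Theta_0=3\omega_3|\omega_3|,\qquad
\mathcal F(\Theta_0)=\tfrac12\int_{\omega_3<0}(1-3\omega_3^2)=0 .
\]
So for the perturbation in the lemma, the linear term is $O(\eps^3)$. The
singularity of $B$ is logarithmic. Hence the quadratic term equals
$\eps^2\mathcal Q(g)+o(\eps^2)$, with
\[
\mathcal Q(g)=-\frac3{2\pi}\iint g(\phi)g(\phi')B(\cos(\phi-\phi'))
\dd\phi\dd\phi'=-6\pi\sum_{n\in\Z}B_n|\hat g_n|^2 .
\]
Here $B_n$ are the Fourier coefficients of $B(\cos\phi)$. We use
$P_2(\cos\phi)=\frac14+\frac34\cos2\phi$ and
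$\log\frac{1-\cos\phi}2=-2\log2-\sum_{n\ne0}e^{in\phi}/|n|$. This gives
\[
B_0=\frac38-\frac{\log2}2>0.0284,\qquad
B_n=-\frac{n^2-1}{n(n^2-4)}\quad(n\ge3).
\]

The function $g_0$ is a multiple of $|\sin2\phi|^{1/2}$, so only the modes $4n$
occur. The classical formula for its Fourier coefficients shows that
$c_n=\hat g_{4n}/\hat g_0$ satisfies $c_{n+1}=\frac{4n-1}{4n+5}c_n$. Hence
$|c_1|=1/5$, $|c_2|=1/15$, and $n|c_n|$ is decreasing for $n\ge1$. For $n\ge2$
we thus have $|c_n|\le\frac2{15n}$ and $|B_{4n}|\le\frac{21}{80n}$. With
$B_4=-5/16$ and $\sum_{n\ge2}n^{-3}<0.21$ we obtain
\[
\sum_{n\in\Z}B_{4n}c_n^2\ \ge\ 0.0284-\frac1{40}
-2\cdot\frac4{225}\cdot\frac{21}{80}\cdot0.21\ >\ 0.001 .
\]
Therefore $\mathcal Q(g_0)<0$.
\end{proof}

\footnotesize
\begin{thebibliography}{HQSZ26}
\bibitem[ABC22]{ABC22} D. Albritton, E. Bru\'e, M. Colombo. Non-uniqueness of
Leray solutions of the forced Navier--Stokes equations. \emph{Ann. of Math.}
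196 (2022).
\bibitem[AmS08]{AmS08} L. Ambrosio, S. Serfaty. A gradient flow approach to an
evolution problem arising in superconductivity. \emph{Comm. Pure Appl. Math.}
61 (2008).
\bibitem[BLL12]{BLL12} A. L. Bertozzi, T. Laurent, F. L\'eger. Aggregation and
spreading via the Newtonian potential: the dynamics of patch solutions.
\emph{Math. Models Methods Appl. Sci.} 22 (2012).
\bibitem[CRS96]{CRS96} S. J. Chapman, J. Rubinstein, M. Schatzman. A mean-field
model of superconducting vortices. \emph{European J. Appl. Math.} 7 (1996).
\bibitem[CoM23]{CoM23} D. C\'ordoba, L. Mart\'inez-Zoroa. Blow-up for the
incompressible 3D-Euler equations with uniform $C^{1,\frac12-\epsilon}\cap L^2$
force. arXiv:2309.08495.
\bibitem[Elg21]{Elg21} T. M. Elgindi. Finite-time singularity formation for
$C^{1,\alpha}$ solutions to the incompressible Euler equations on $\R^3$.
\emph{Ann. of Math.} 194 (2021).
\bibitem[GrD03]{GrD03} A. Granas, J. Dugundji. \emph{Fixed Point Theory}.
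Springer, 2003.
\bibitem[HQSZ26]{HQSZ26} T. Y. Hou, X. Qin, P. Song, W. Zhang. A viscous cascade
construction of nonunique Leray--Hopf solutions to the unforced 3D
Navier--Stokes equations. arXiv:2611.06117.
\bibitem[JiS15]{JiS15} H. Jia, V. \v Sver\'ak. Are the incompressible 3d
Navier--Stokes equations locally ill-posed in the natural energy space?
\emph{J. Funct. Anal.} 268 (2015).
\bibitem[JQWZ26]{JQWZ26} N. Jiang, Z. Qiao, J. Wu, J. Zhang. Quantitative
mean-field limits for repulsive Coulomb flows at bounded density and Riesz
weak--strong stability. arXiv:2608.16655.
\bibitem[KiS14]{KiS14} A. Kiselev, V. \v Sver\'ak. Small scale creation for
solutions of the incompressible two-dimensional Euler equation. \emph{Ann. of
Math.} 180 (2014).
\bibitem[LiZ00]{LiZ00} F. Lin, P. Zhang. On the hydrodynamic limit of
Ginzburg--Landau vortices. \emph{Discrete Contin. Dynam. Systems} 6 (2000).
\bibitem[Lor69]{Lor69} E. N. Lorenz. The predictability of a flow which
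possesses many scales of motion. \emph{Tellus} 21 (1969).
\bibitem[LuP26]{LuP26} E. Luongo, U. Pappalettera. Spectral instability and
non-uniqueness for the Keller--Segel system. arXiv:2605.13592.
\bibitem[SeV14]{SeV14} S. Serfaty, J. L. V\'azquez. A mean field equation as
limit of nonlinear diffusions with fractional Laplacian operators. \emph{Calc.
Var. Partial Differential Equations} 49 (2014).
\bibitem[Vis18]{Vis18} M. Vishik. Instability and non-uniqueness in the Cauchy
problem for the Euler equations of an ideal incompressible fluid, Part I.
arXiv:1805.09426.
\bibitem[VP26]{VP26} Sharp nonuniqueness for the three-dimensional
Vlasov--Poisson system. arXiv:2612.09784.
\bibitem[Yud63]{Yud63} V. I. Yudovich. Non-stationary flows of an ideal
incompressible fluid. \emph{Zh. Vychisl. Mat. Mat. Fiz.} 3 (1963).
\end{thebibliography}
\end{document}
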